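\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Modulation invariant multilinear operators of $S_{0,0}$-type]
{On modulation invariant multilinear operators
of $S_{0,0}$-type of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$-linear operators along the configurations of the
multilinear and simplex Hilbert transforms, and along arbitrary polynomial
configurations. For every $N$, we prove that kernels of the form
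$\varphi(t)\sum_j \kappa_j(2^jt)$, with $\kappa_j$ periodic and of mean zero,
give bounded operators in the whole open Banach range under the optimal
Dini condition. We also obtain a Calder\'on--Vaillancourt theorem of order
zero for lacunary symbols, and determine its range of exponents up to the
boundary for the configuration of the multilinear Hilbert transform.
\end{abstract}

\maketitle

\section{Introduction}
Let $N,n,d$ be positive integers and let $L_1,\dots,L_N:\R^d\to\R^n$ be
linear maps. For a symbol $\sigma(x,\eta)$ on $\R^n\times\R^d$ and
$f_1,\dots,f_N\in\Sh(\R^n)$, we set
\[
T_\sigma(f_1,\dots,f_N)(x)
=\frac{1}{(2\pi)^{Nn}}\int_{(\R^n)^N}e^{ix\cdot(\xi_1+\dots+\xi_N)}
\sigma\Big(x,\sum_{i=1}^N L_i^*\xi_i\Big)\prod_{i=1}^N\widehat{f_i}(\xi_i)\,d\xi .
\]
Given $W:\Z^d\to[0,\infty)$, we write $\sigma\in S^W_{0,0}$ if $\sigma$ is
smooth and, for all multi-indices $\alpha,\beta$,
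\[
|\partial_x^\alpha\partial_\eta^\beta\sigma(x,\eta)|\le C_{\alpha,\beta}W(\nu),
\qquad \eta\in\nu+[-1/2,1/2)^d,\ \nu\in\Z^d .
\]
The choice $W(\nu)=(1+|\nu|)^m$ gives the H\"ormander class $S^m_{0,0}$.
If $\sigma(x,\eta)=\widehat K(\eta)$, then
\begin{equation}\label{kernel}
T_\sigma(f_1,\dots,f_N)(x)=\int_{\R^d}K(t)\prod_{i=1}^Nf_i(x-L_it)\,dt .
\end{equation}

The usual bilinear operators correspond to $N=2$, $d=2n$ and
$L_i(t_1,t_2)=t_i$. In that case Miyachi--Tomita \cite{MT} found the
critical order $m=-n/2$ for the $L^2\times L^2\to L^1$ boundedness, and
Kato--Miyachi--Tomita \cite{KMT} treated general weights by means of a
positive discrete convolution inequality. Hamada--Shida--Tomita \cite{HST}
showed that at the critical order the dyadic pieces of the output are
absolutely summable: the range lies in $B^0_{p,1}$, $1\le p\le2$.

Summing over dyadic scales is much harder when $d$ is small compared with $N$.
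For $K(t)=1/t$, the operator \eqref{kernel} is the $N$-linear Hilbert
transform if $d=n=1$ and $L_it=a_it$ with distinct nonzero $a_i$.
It is the simplex Hilbert transform if $d=1$, $n=N$ and $L_it$ is $t$ times
the $i$-th unit vector. Whatever the kernel, these configurations are
invariant under polynomial modulations of degree up to $N-1$. Moreover,
for $a_i=i$ and $N\ge4$, the $N$-linear version of the discrete inequality
of \cite{KMT} fails already for $W=1_{\{0\}}$.

The bilinear Hilbert transform was bounded by Lacey--Thiele \cite{LT}.
Muscalu--Tao--Thiele \cite{MTT} treated multipliers singular along subspaces
of low dimension, and modulation invariant symbol classes were studied by
B\'enyi--Nahmod--Torres \cite{BNT}. The recent preprints \cite{OA1,OA2}
bound the triangular and the trilinear Hilbert transform; see
Li--Liu--Wang--Wu \cite{LLWW} and Hu \cite{Hu} for larger ranges of exponents.
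For general $N$, the known estimates grow with the number $J$ of dyadic scales
in the kernel. Tao \cite{Tao} and Zorin-Kranich \cite{ZK} obtained $o(J)$,
and Durcik--Kova\v{c}--Thiele \cite{DKT} obtained $O(J^{1-2^{1-N}})$.

Our aim is a bound independent of $J$, for every $N$, for the kernels
generated by the dilations of the torus $\T^d=(\R/2\pi\Z)^d$. By a modulus of
continuity we mean a nondecreasing subadditive function $\omega$ on
$[0,\infty)$ with $\omega(0)=\omega(0+)=0$. We consider functions
$\kappa_j\in L^1(\T^d)$, $j\ge0$, such that
\begin{equation}\label{kappa}
\int_{\T^d}\kappa_j=0,\qquad
\|\kappa_j(\cdot+h)-\kappa_j\|_{L^1(\T^d)}\le\omega(|h|),\quad h\in\R^d .
\end{equation}
Our main theorem allows polynomial maps in place of the $L_i$.

\begin{thm}\label{main1}
Let $P_1,\dots,P_N:\R^d\to\R^n$ be polynomial maps of degree at most $D$,
let $\varphi\in\Sh(\R^d)$, and assume \eqref{kappa}. Set
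\[
T_j(f_1,\dots,f_N)(x)=\int_{\R^d}\varphi(t)\kappa_j(2^jt)
\prod_{i=1}^Nf_i(x-P_i(t))\,dt .
\]
If $1<p_0,\dots,p_N<\infty$ and $1/p_0+\dots+1/p_N=1$, then
\begin{equation}\label{main-est}
\sum_{j=0}^\infty\Big|\int_{\R^n}f_0\,T_j(f_1,\dots,f_N)\,dx\Big|
\le C\int_0^1\omega(\tau)\frac{d\tau}{\tau}\ \prod_{i=0}^N\|f_i\|_{L^{p_i}},
\end{equation}
where $C$ depends only on $N,d,D,\varphi$ and the exponents. In particular,
if the integral of $\omega(\tau)/\tau$ is finite, then $\sum_jT_j$ is bounded
from $L^{p_1}\times\dots\times L^{p_N}$ to $L^{p_0'}$.
\end{thm}

A Calder\'on--Zygmund kernel is a sum of pieces $2^{jd}\psi(2^jt)$ with
$\int\psi=0$. If $\kappa$ is the periodization of $\psi$, then
$\kappa(2^jt)$ is the average of the translates of the periodized $j$-th piece
by the $2^{jd}$ points of $\T^d$ annihilated by $2^j$. Thus Theorem
\ref{main1} is the periodic counterpart of the conjectured bounds for the
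multilinear and simplex Hilbert transforms, and it is uniform in the
coefficients of the $P_i$. For linear $P_i$, the operator $\sum_jT_j$ has its
symbol in $S^0_{0,0}$, in general with no decay.

The theorem has content already for $d=1$ and $\kappa_j(t)=e^{it}$, where the
kernel is not a measure. For $J$ terms, the triangle inequality gives the
bound $J$ and orthogonality gives $J^{1/2}$. Estimating by Gowers norms
\cite{Gowers} cannot give less than $J^{1/4}$, the $U^2$-norm of
$\sum_{j<J}e^{i2^jt}$. As far as we know, no uniform bound for general $N$
was available even in this example.

The second theorem deals with symbols depending on $x$. We put
$L_0=0$ and $D_j=\{\nu\in\Z^d:2^j\le1+|\nu|<2^{j+1}\}$, and we denote the
amalgam spaces by $(L^r,\ell^q)$.

\begin{thm}\label{main2}
Let $\sup_{j\ge0}\sum_{\nu\in D_j}W(\nu)<\infty$ and $\sigma\in S^W_{0,0}$.

$(1)$ For arbitrary $L_1,\dots,L_N$, the operator $T_\sigma$ is bounded from
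$L^{p_1}\times\dots\times L^{p_N}$ to $L^p$ whenever $1<p_1,\dots,p_N,p<\infty$
and $1/p=\sum_{i=1}^N1/p_i$.

$(2)$ Suppose that $d=n$ and that $L_i-L_k$ is invertible for
$0\le i<k\le N$. Let $1<p_i\le\infty$, $1\le r<\infty$ and $0<q\le\infty$.
Then $T_\sigma$ is bounded from $L^{p_1}\times\dots\times L^{p_N}$ to
$(L^r,\ell^q)$ provided that
\[
\frac1q\le\sum_{i=1}^N\frac1{p_i}<1+\frac1r .
\]
\end{thm}

The hypothesis holds for every symbol in $S^0_{0,0}$ supported within a
bounded distance of a lacunary sequence of frequencies. For example, in the
setting of (2), the corresponding trilinear operators map
$L^2\times L^2\times L^2$ to $L^p$ for $2/3\le p<2$.
The Dini condition and the exponents are optimal in the following sense.

\begin{prop}\label{main3}
$(1)$ Let $P_i=L_i$ be linear with $\bigcap_i\ker L_i=\{0\}$, let
$\int\varphi\neq0$, and let $\int_0^1\omega(\tau)\,d\tau/\tau=\infty$.
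Then the left hand side of \eqref{main-est} is not bounded by
$C\prod_i\|f_i\|_{L^{p_i}}$ uniformly in the sequences satisfying \eqref{kappa}.

$(2)$ Let the $L_i$ be as in Theorem \ref{main2} $(2)$, let $W\not\equiv0$,
and let $0<p_i,q,r\le\infty$. If $T_\sigma$ is bounded from
$L^{p_1}\times\dots\times L^{p_N}$ to $(L^r,\ell^q)$ for every
$\sigma\in S^W_{0,0}$, then $1/q\le\sum_{i=1}^N1/p_i\le1+1/r$.
\end{prop}

These results do not settle the conjecture on the multilinear Hilbert
transform itself. Our proof needs the arithmetic independence of distant
scales, which is lost when all the pieces sit at the origin. We have also not
been able to replace $W$ by $W^2$ in the hypothesis of Theorem \ref{main2},
which would cover $S^{-d/2}_{0,0}$.

The proofs use no time-frequency analysis and no inverse theorem. We realize
the kernel as the derivative at $z=0$ of a complex Riesz product
$\prod_j(1+zu_j)$. The $L^1$-norm of this product may grow exponentially in
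$J$. Nevertheless, once a suitable positive definite term is added, the class
of such products is reproduced by the Cauchy--Schwarz inequality with no loss
at all. The closest earlier result known to us is due to
Chattopadhyay--Hatami--Hosseini--Lovett \cite{CHHL}, who bounded the
$\ell^1$-norm of the low level Walsh coefficients of a single polynomial phase
on $\mathbb F_2^J$ independently of $J$. The idea that differencing can be
iterated without a loss in $J$ comes from their work. For polynomial maps we
use Bergelson's induction scheme \cite{Bergelson}.

Section \ref{section2} collects notation and auxiliary lemmas, and Section
\ref{section3} contains the estimate for Riesz products. Theorems
\ref{main1} and \ref{main2} are deduced from it in Sections \ref{section4}
and \ref{section5}. Section \ref{section6} is devoted to Proposition
\ref{main3}.

\section{Preliminaries}\label{section2}
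We write $A\lesssim B$ if $A\le CB$ with a constant independent of the
functions and of the number of scales. We use
$\widehat f(\eta)=\int e^{-it\cdot\eta}f(t)\,dt$ and $e_b(t)=e^{ib\cdot t}$.
The torus carries its normalized measure, and $\la u\ra$ is the mean of $u$.
With $Q=[-1/2,1/2]^n$, the quasi-norm of $f$ in $(L^r,\ell^q)$ is the
$\ell^q(\Z^n)$-norm of $\mu\mapsto\|f\|_{L^r(\mu+Q)}$. For a finite family
$\bP=(P_i)$ of polynomial maps from $\R^d$ to $\R^n$ and $K\in L^1(\R^d)$,
we set
\[
\Lambda_K(f)=\Lambda^{\bP}_K(f)=\int_{\R^d}\int_{\R^n}K(t)\prod_if_i(x-P_i(t))\,dxdt .
\]
In the theorems, $\bP=(P_0,\dots,P_N)$ with $P_0=0$.

If $\phi\in\Sh(\R^d)$, $\supp\widehat\phi\subset\{|\eta|<1\}$, and $u$ is a
trigonometric polynomial on $\T^d$, then
\begin{equation}\label{mean}
\int_{\R^d}\phi u=\la u\ra\int_{\R^d}\phi .
\end{equation}
For any real $\phi\in\Sh(\R^d)\setminus\{0\}$, Fourier inversion shows that
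every $\varphi\in\Sh(\R^d)$ can be written as
\begin{equation}\label{STFT}
\varphi=\iint c(y,b)\,e_b\,\phi(\cdot-y)\,dydb,\qquad
c(y,b)=\frac{\int\varphi(t)\phi(t-y)e^{-ib\cdot t}\,dt}{(2\pi)^d\|\phi\|_{L^2}^2},
\end{equation}
and $\|c\|_{L^1}$ is bounded by a Schwartz seminorm of $\varphi$.

Let $f^*$ be the decreasing rearrangement of $f\in L^p(\R^n)$, $1<p\le\infty$,
where $f$ is compactly supported if $p=\infty$. Restricting $f$ to the sets
$\{f^*(2^{k+1})<|f|\le f^*(2^k)\}$, we obtain
\begin{equation}\label{layers}
f=\sum_{k\in\Z}f^*(2^k)f^{(k)},\quad |f^{(k)}|\le1,\quad
|\{f^{(k)}\ne0\}|\le2^{k+1},\quad
\big\|2^{k/p}f^*(2^k)\big\|_{\ell^p_k}\lesssim\|f\|_{L^p}.
\end{equation}

\begin{lem}\label{majorant}
Let $M$ be a positive integer and let $u$ be a trigonometric polynomial with
spectrum in $[-M,M]^d$. There is a trigonometric polynomial $U\ge|u|$ with
spectrum in $[-2M,2M]^d$ such that $\la U\ra=3^d\la|u|\ra$.
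\end{lem}

\begin{proof}
Let $F_M$ be the Fej\'er kernel, with coefficients $(1-|k|/M)_+$. Since
$u=u*(2F_{2M}-F_M)^{\otimes d}$, we can take $U=|u|*(2F_{2M}+F_M)^{\otimes d}$.
\end{proof}

\begin{lem}\label{analytic}
Let $0<A\le B$ and $\rho>0$. If a polynomial $\Phi$ satisfies $|\Phi|\le B$ on
$\{z\in\mathbb C:|z|\le\rho\}$ and $|\Phi|\le A$ on $[0,\rho]$, then
$|\Phi'(0)|\le8\rho^{-1}A(1+\log_2(B/A))^2$.
\end{lem}

\begin{proof}
Take an integer $k\ge1$ with $\log_2(B/A)\le k\le1+\log_2(B/A)$, and let
$\Phi_k$ be the Taylor polynomial of $\Phi$ of degree $k$. By Cauchy's
estimates, $|\Phi-\Phi_k|\le2^{-k}B\le A$ on $[0,\rho/2]$. Markov's inequality
on this interval gives $|\Phi_k'(0)|\le4k^2\rho^{-1}\cdot2A$.
\end{proof}

We next define the depth of a nonempty finite family $\bP$. It has depth $0$
if all the differences $P_i-P_k$ are constant. Otherwise, choose an index
$i_0$ and put $Q_i=P_i-P_{i_0}$. For $h\in\R^d$, let $\bP^h$ consist of the
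maps $Q_i$ and $Q_i(\cdot+h)$, where $i$ runs over the indices for which $Q_i$
is not constant. For $s\ge1$, we say that $\bP$ has depth at most $s$ if it
has depth $0$, or if $i_0$ can be chosen so that every $\bP^h$ has depth at
most $s-1$. The following is the argument of \cite{Bergelson}.

\begin{lem}\label{PET}
The depth of a family of at most $M$ polynomial maps of degree at most $D$ is
bounded in terms of $M$ and $D$.
\end{lem}

\begin{proof}
Mark an index $i_0$. For $1\le l\le D$, let $w_l$ be the number of distinct
leading homogeneous parts among the $Q_i$ of degree $l$. We order the vectors
$w=(w_D,\dots,w_1)$ lexicographically and argue by induction on $w$, for all
$M$ at once. If $w=0$, the depth is $0$. Otherwise, mark in $\bP^h$ one of the
$Q_i$ having the least degree $l\ge1$. Translations do not change leading
parts. Hence the vector of $\bP^h$ has the same entries as $w$ in the degrees
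above $l$, and has the entry $w_l-1$ in degree $l$. Since $\bP^h$ has at most
$2M$ members, only finitely many such vectors can occur, and the induction
hypothesis applies.
\end{proof}

Finally, we recall Bonami's inequality \cite{Bonami} in its two-function form
(see \cite[Chapters 9 and 10]{OD}).

\begin{lem}\label{bonami}
Let $0\le\rho\le\delta\le1$. Let $\epsilon,\epsilon'$ be uniformly distributed
on $\{\pm1\}^M$, with the pairs $(\epsilon_k,\epsilon_k')$ independent and
$\mathbb E\,\epsilon_k\epsilon_k'=\rho$. Then
$\mathbb E\,F(\epsilon)G(\epsilon')\le\|F\|_{1+\delta}\|G\|_{1+\delta}$
for all real functions $F,G$, the norms being taken with respect to the
uniform probability measure.
\end{lem}

\section{Basic estimates}\label{section3}
A \emph{block} is a finite set $\Gamma\subset\Z^d$ with $0\in\Gamma=-\Gamma$.
We write $m\Gamma=\Gamma+\dots+\Gamma$, with $m$ terms. Blocks
$\Gamma_1,\dots,\Gamma_J$ are \emph{$m$-independent} if the relation
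$\gamma_1+\dots+\gamma_J=0$ with $\gamma_j\in m\Gamma_j$ forces all the
$\gamma_j$ to vanish. If $w_j$ has spectrum in $\Gamma_j$ and the blocks are
$1$-independent, then $\la\prod_jw_j\ra=\prod_j\la w_j\ra$.

We denote by $\U(\Gamma,\varepsilon)$ the set of trigonometric polynomials $u$
with spectrum in $\Gamma$ and $\la u\ra=0$ for which there is a trigonometric
polynomial $U$, with spectrum in $\Gamma$, such that $|u|\le U$ and
$\la U\ra\le\varepsilon$. No pointwise smallness is required.

\begin{lem}\label{one-factor}
Let $0<\varepsilon\le1/4$ and $u\in\U(\Gamma,\varepsilon)$. There are
trigonometric polynomials $r$ and $w$ with spectrum in $\Gamma$, and
$u^h\in\U(2\Gamma,4\varepsilon)$ for $h\in\R^d$, such that $r$ has nonnegative
Fourier coefficients, $w>0$, $\la w\ra=1$, and
\begin{equation}\label{closure}
(1+u(t))\overline{(1+u(t+h))}+r(h)=w(h)\big(1+u^h(t)\big).
\end{equation}
\end{lem}

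\begin{proof}
Let $U$ be a majorant of $u$ as in the definition, and set
\[
a(h)=\la u\,\overline{u(\cdot+h)}\ra,\qquad A(h)=\la U\,U(\cdot+h)\ra .
\]
Both functions have spectrum in $\Gamma$ and nonnegative Fourier coefficients,
and so does $\overline a$. Moreover $|a|\le A$, $\la a\ra=0$ and
$\la A\ra\le\varepsilon^2$. We define
\[
r=\overline a+\varepsilon^{-1}(A-\la A\ra),\qquad w=1+a+r .
\]
Then $r$ has nonnegative Fourier coefficients, $w$ is real, $\la w\ra=1$, and
\[
w\ge1-\varepsilon+(\varepsilon^{-1}-2)A\ge\tfrac12(1+\varepsilon^{-1}A).
\]
The identity \eqref{closure} holds with
\[
u^h(t)=\frac{u(t)+\overline{u(t+h)}+u(t)\overline{u(t+h)}-a(h)}{w(h)} .
\]
This function has mean zero and spectrum in $2\Gamma$. Its absolute value is
at most
\[
\frac{U(t)+U(t+h)+U(t)U(t+h)+A(h)}{w(h)},
\]
which has spectrum in $2\Gamma$ and mean at most
$(2\varepsilon+2A(h))/w(h)\le4\varepsilon$.
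\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{riesz}
Let $\bP$ have depth at most $s$. Let $\Gamma_1,\dots,\Gamma_J$ be
$2^{s+1}$-independent, $u_j\in\U(\Gamma_j,4^{-s})$, and
$R=\prod_{j=1}^J(1+u_j)$. Let $\phi\in\Sh(\R^d)$ be nonnegative with
$\supp\widehat\phi\subset\{|\eta|<2^{-s-1}\}$. If $|f_i|\le1$ and
$|\{f_i\neq0\}|\le S$ for all $i$, then
\[
|\Lambda^{\bP}_{e_b\phi R}(f)|\le S\|\phi\|_{L^1},\qquad b\in\R^d .
\]
\end{prop}

\begin{proof}
Suppose first that $\bP$ has depth $0$. The integral of
$\prod_if_i(x-P_i(t))$ in $x$ is then independent of $t$ and bounded by $S$.
By $2$-independence, each Fourier coefficient of $R$ is zero or a product of
Fourier coefficients of the $1+u_j$, and so has absolute value at most $1$.
The support of $\widehat\phi$ contains at most one point of $-b+\Z^d$.
Hence $|\int e_b\phi R|\le\|\phi\|_{L^1}$, as required.

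We proceed by induction on $s$, and may assume that $s\ge1$ and that the depth
is not $0$. Choose $i_0$ so that every $\bP^h$ has depth at most $s-1$, and
replace $x$ by $x+P_{i_0}(t)$. The factors for which $Q_i=P_i-P_{i_0}$ is
constant combine into a function of $x$ whose $L^2$-norm is at most $S^{1/2}$.
Setting
\[
G_x(t)=e_b(t)\phi(t)\prod_{i:\,Q_i\text{ nonconstant}}f_i(x-Q_i(t)),
\]
we have by Schwarz's inequality
\begin{equation}\label{CS}
|\Lambda^{\bP}_{e_b\phi R}(f)|^2\le S\int_{\R^n}\Big|\int_{\R^d}G_xR\,dt\Big|^2dx .
\end{equation}

Let $r_j,w_j,u_j^h$ be given by Lemma \ref{one-factor} with
$\varepsilon=4^{-s}$. Each kernel $r_j(t'-t)$ is a finite sum of terms
$c\,v(t)\overline{v(t')}$ with $c\ge0$ and $v$ bounded. Products of such sums
have the same form. Expanding the product, we see that
\[
\prod_{j=1}^J\Big((1+u_j(t))\overline{(1+u_j(t'))}+r_j(t'-t)\Big)
-R(t)\overline{R(t')}
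\]
has this form too, and is therefore positive semidefinite. Writing $t'=t+h$
and $R^h=\prod_j(1+u_j^h)$, we obtain from \eqref{closure}
\[
\Big|\int G_xR\,dt\Big|^2\le\iint G_x(t)\overline{G_x(t+h)}\,R^h(t)
\prod_{j=1}^Jw_j(h)\,dtdh .
\]
We integrate in $x$; all the integrals converge absolutely. With
$\phi^h=\phi\,\phi(\cdot+h)$, this gives
\begin{equation}\label{differenced}
\int\Big|\int G_xR\,dt\Big|^2dx\le
\int\big|\Lambda^{\bP^h}_{\phi^hR^h}(\widetilde f\,)\big|\prod_{j=1}^Jw_j(h)\,dh,
\end{equation}
where $\widetilde f$ assigns $f_i$ to $Q_i$ and $\overline{f_i}$ to
$Q_i(\cdot+h)$.

The blocks $2\Gamma_j$ are $2^s$-independent and
$u_j^h\in\U(2\Gamma_j,4^{1-s})$. The function $\phi^h$ is nonnegative, with
Fourier support in $\{|\eta|<2^{-s}\}$. By the induction hypothesis, the right
hand side of \eqref{differenced} is at most
\[
S\int\|\phi^h\|_{L^1}\prod_{j=1}^Jw_j(h)\,dh .
\]
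The Fourier transform of $h\mapsto\|\phi^h\|_{L^1}=\int\phi(t)\phi(t+h)\,dt$
is $|\widehat\phi|^2$. By \eqref{mean} and independence, the last quantity
equals $S\|\phi\|_{L^1}^2\prod_j\la w_j\ra=S\|\phi\|_{L^1}^2$.
Together with \eqref{CS}, this closes the induction.
\end{proof}

We now pass from products to sums. For each $s$ we fix a nonnegative
$\phi_s\in\Sh(\R^d)$ with $\int\phi_s=1$ and
$\supp\widehat{\phi_s}\subset\{|\eta|<2^{-s-1}\}$.

\begin{prop}\label{sums}
Let $\bP=(P_0,\dots,P_N)$ have depth at most $s$. Let $\Gamma_1,\dots,\Gamma_J$
be $2^{s+1}$-independent, $u_j\in\U(\Gamma_j,1)$, and $\varphi\in\Sh(\R^d)$.
If $1<p_i<\infty$ and $\sum_{i=0}^N1/p_i=1$, then
\[
\sum_{j=1}^J|\Lambda_{\varphi u_j}(f)|\le C\prod_{i=0}^N\|f_i\|_{L^{p_i}},
\]
where $C$ depends only on $s,N,d$, the exponents, and linearly on a Schwartz
seminorm of $\varphi$.
\end{prop}

\begin{proof}
The $u_j$ may be multiplied by unimodular constants, so it is enough to
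estimate $\Lambda_K(f)$ for $K=\varphi\sum_ju_j$. By \eqref{STFT}, we may take
$\varphi=e_b\phi$ with $\phi=\phi_s(\cdot-y)$, provided that the bound is
uniform in $y$ and $b$.

Let $U_j$ be a majorant of $u_j$ and put $v_j^0=U_j-\la U_j\ra$,
$v_j^1=v_j^0+\operatorname{Re}u_j$ and $v_j^2=v_j^0+\operatorname{Im}u_j$.
Then $u_j=v_j^1+iv_j^2-(1+i)v_j^0$. It is therefore enough to treat
$K=e_b\phi\sum_jv_j$, where $v_j$ is real, has mean zero and spectrum in
$\Gamma_j$, and satisfies $v_j\ge-1$. As $|v_j|\le v_j+2$, we have
$v_j\in\U(\Gamma_j,2)$.

Assume first that $|f_i|\le1$ and $|\{f_i\ne0\}|\le2^{k_i+1}$, and write
$k_-=\min_ik_i$, $k_+=\max_ik_i$. Consider the polynomial
\begin{equation}\label{Phi}
\Phi(z)=\Lambda_{e_b\phi R_z}(f),\qquad R_z=\prod_{j=1}^J(1+zv_j),
\end{equation}
so that $\Phi'(0)=\Lambda_K(f)$. Let $\rho=4^{-s}/2$. For complex $z$ with
$|z|\le\rho$, Proposition \ref{riesz} gives $|\Phi(z)|\le2^{k_++1}$. For
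$0\le z\le\rho$, the function $\phi R_z$ is nonnegative, and its integral is
$1$ by \eqref{mean}. Hence $|\Phi(z)|\le2^{k_-+1}$ for these $z$.
Since $\sum_ik_i/p_i\ge k_-+(k_+-k_-)\min_i1/p_i$, Lemma \ref{analytic} yields
\[
|\Lambda_K(f)|\lesssim2^{k_-}(1+k_+-k_-)^2
\lesssim2^{-\delta(k_+-k_-)}\prod_{i=0}^N2^{k_i/p_i},
\qquad\delta=\tfrac12\min_i\frac1{p_i}.
\]
For general $f_i$, we use \eqref{layers} and obtain
\[
|\Lambda_K(f)|\lesssim\sum_{k_0,\dots,k_N\in\Z}2^{-\delta(k_+-k_-)}
\prod_{i=0}^N2^{k_i/p_i}f_i^*(2^{k_i}).
\]
We fix the differences $k_i-k_0$ and apply H\"older's inequality to the sum in
$k_0$. The factor $2^{-\delta(k_+-k_-)}$ is summable over these differences,
and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{section4}
By Lemma \ref{PET}, the family $(0,P_1,\dots,P_N)$ has depth at most some
$s=s(N,D)$. Subadditivity gives
$\omega(\lambda\tau)\le(1+\lambda)\omega(\tau)$ for $\lambda,\tau>0$.
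Averaging \eqref{kappa} over $h\in[-\pi,\pi]^d$, we get
$\|\kappa_j\|_{L^1}\lesssim\omega(1)$.

Take $\chi\in C_c^\infty([-1,1]^d)$ with $\chi(0)=1$, and let $V_M$ be the
multiplier $\chi(\gamma/M)$ on $\T^d$. With $\check\chi$ the inverse Fourier
transform of $\chi$,
\[
\|\kappa_j-V_M\kappa_j\|_{L^1}\le\int_{\R^d}|\check\chi(y)|\,\omega(|y|/M)\,dy
\lesssim\omega(1/M).
\]
We put $M_l=2^{2^l}$ for $l\in\Z$, and decompose
\[
\kappa_j=\sum_{l\ge0}\kappa_{j,l},\qquad\kappa_{j,0}=V_{M_0}\kappa_j,\qquad
\kappa_{j,l}=(V_{M_l}-V_{M_{l-1}})\kappa_j,\quad l\ge1 .
\]
The series converges in $L^1(\T^d)$, and so the corresponding series for
$\varphi\,\kappa_j(2^j\cdot)$ converges in $L^1(\R^d)$. The function
$\kappa_{j,l}$ has mean zero, spectrum in $[-M_l,M_l]^d$, and $L^1$-norm
$\lesssim\omega(1/M_{l-1})$. Dilation by $2^j$ preserves means on $\T^d$, so
Lemma \ref{majorant} shows that
\[
\kappa_{j,l}(2^j\cdot)\in\U\big(\Gamma_{j,l},\,C\omega(1/M_{l-1})\big),\qquad
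\Gamma_{j,l}=\{2^j\gamma:\gamma\in\Z^d,\ |\gamma|_\infty\le2M_l\}.
\]

Fix $l$ and set $g=2^l+s+4$. We claim that any finitely many blocks
$\Gamma_{j,l}$, with $j$ in one residue class modulo $g$, are
$2^{s+1}$-independent. Indeed, let $\gamma_j\in2^{s+1}\Gamma_{j,l}$, and let
$j$ be the largest index with $\gamma_j\neq0$. Then $|\gamma_j|_\infty\ge2^j$,
whereas the remaining terms add up to a vector of $\ell^\infty$-norm at most
\[
2^{s+2}M_l\sum_{k\ge1}2^{j-kg}\le2^{s+3}M_l2^{j-g}=2^{j-1}.
\]
Applying Proposition \ref{sums} to each of the $g$ residue classes, we obtain
\[
\sum_{j\ge0}|\Lambda_{\varphi\,\kappa_{j,l}(2^j\cdot)}(f)|
\lesssim2^l\omega(1/M_{l-1})\prod_{i=0}^N\|f_i\|_{L^{p_i}} .
\]
Finally,
\[
\sum_{l\ge0}2^l\omega(1/M_{l-1})
\le\frac4{\log2}\sum_{l\ge0}\int_{1/M_{l-1}}^{1/M_{l-2}}\omega(\tau)\frac{d\tau}\tau
\le\frac4{\log2}\int_0^1\omega(\tau)\frac{d\tau}\tau ,
\]
which proves \eqref{main-est}. Since $L^{p_0'}$ is reflexive,
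\eqref{main-est} implies that $\sum_jT_j(f_1,\dots,f_N)$ converges
unconditionally in $L^{p_0'}$, with the asserted bound. Theorem \ref{main1}
is proved.

Let us also check the remark on the symbol made in the Introduction. For linear
$P_i$, the symbol is $\sum_\nu a(\nu)\widehat\varphi(\eta-\nu)$, where $a(\nu)$
is the sum of the Fourier coefficients $\widehat{\kappa_j}(2^{-j}\nu)$ over
those $j$ with $2^{-j}\nu\in\Z^d\setminus\{0\}$. By \eqref{kappa},
$|\widehat{\kappa_j}(\gamma)|\le\omega(\pi/|\gamma|)/2$. The Dini condition
thus makes $a$ bounded, and the symbol belongs to $S^0_{0,0}$.

\section{Proof of Theorem \ref{main2}}\label{section5}
In this section $\bP=(L_0,\dots,L_N)$, and $s$ is a bound for its depth.
For part (2) we need the classical fact that Riesz products improve
integrability (see \cite{Bonami}), in the following form.

\begin{lem}\label{improving}
Let $\nu_1,\dots,\nu_J\in\Z^n\setminus\{0\}$ be such that the blocks
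$\{0,\pm\nu_j\}$ are $1$-independent, let $\vartheta_j\in\R$, and let
$R_z(t)=\prod_j(1+z\cos(\nu_j\cdot t+\vartheta_j))$. If $0<\delta\le1$ and
$0\le z\le\delta/4$, then for nonnegative $F,G$ we have
\[
\iint_{\T^n\times\T^n}F(u)G(v)R_z(u-v)\,dudv
\le\|F\|_{L^{1+\delta}(\T^n)}\|G\|_{L^{1+\delta}(\T^n)} .
\]
\end{lem}

\begin{proof}
For $\epsilon\in\{\pm1\}^{2J}$, put
\[
X_\epsilon(u)=\prod_{j=1}^J\Big(1+\frac{\epsilon_{2j-1}}2\cos(\nu_j\cdot u+\vartheta_j)
+\frac{\epsilon_{2j}}2\sin(\nu_j\cdot u+\vartheta_j)\Big),
\]
and define $Y_\epsilon$ in the same way with $\vartheta_j=0$. These functions
are nonnegative and have mean $1$ in each of the variables $u$ and $\epsilon$.
By Jensen's inequality, the maps $F\mapsto\la FX_\epsilon\ra$ and
$G\mapsto\la GY_\epsilon\ra$ do not increase $L^{1+\delta}$-norms. If
$\epsilon,\epsilon'$ are as in Lemma \ref{bonami} with $\rho=4z$, then
$\mathbb E\,X_\epsilon(u)Y_{\epsilon'}(v)=R_z(u-v)$. The assertion now follows
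from that lemma.
\end{proof}

\begin{lem}\label{local}
Let $B\subset\R^n$ be a ball. Assume one of the following:
\begin{itemize}
\item[(a)] $1<p_i<\infty$ and $\sum_{i=0}^N1/p_i=1$;
\item[(b)] the $L_i$ are as in Theorem \ref{main2} $(2)$, $1<p_i\le\infty$,
and $\sum_{i=0}^N1/p_i<2$.
\end{itemize}
Then, for $\varphi\in\Sh(\R^d)$ and $f_0,\dots,f_N$ supported in $B$,
\[
\sum_{j\ge0}\max_{\nu\in D_j}|\Lambda_{\varphi e_\nu}(f)|
\le C\prod_{i=0}^N\|f_i\|_{L^{p_i}},
\]
where $C$ is at most a constant multiple of a Schwartz seminorm of $\varphi$.
\end{lem}

\begin{proof}
Let $\nu_j\in D_j$ attain the maximum. We have $\nu_0=0$ and
$2^{j-1}\le|\nu_j|<2^{j+1}$ for $j\ge1$. Comparing the last nonzero term of a
relation with the others, as in Section \ref{section4}, we see that the blocks
$\{0,\pm\nu_j\}$, with $j\ge1$ in one residue class modulo $s+5$, are
$2^{s+1}$-independent. In case (a), Proposition \ref{sums} applies to
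$u_j=e_{\nu_j}$, and the term $j=0$ is bounded by H\"older's inequality.

We turn to case (b). After inserting unimodular constants, taking real and
imaginary parts of the resulting exponentials, and using \eqref{STFT}, it is
enough to estimate $\Phi(0)$ and $\Phi'(0)$. Here $\Phi$ is given by
\eqref{Phi}, with $\phi=\phi_s(\cdot-y)$ and
$v_j=\cos(\nu_j\cdot t+\vartheta_j)$, and $j$ runs over a finite subset of one
residue class.

Choose $\beta_i$ with $1/p_i<\beta_i\le1$ and $\sum_i\beta_i=2$. Then choose
$0<\delta<1$ so small that
$\alpha_i=\beta_i(1-\delta)/(1+\delta)>1/p_i$ for all $i$.
Suppose first that $|f_i|\le1_{E_i}$ with $E_i\subset B$. By Proposition
\ref{riesz}, $|\Phi(z)|\lesssim1$ for $|z|\le4^{-s}$. For $0\le z\le\delta/4$
and $i\neq k$, we have
\[
|\Phi(z)|\lesssim\iint1_{E_i}(x-L_it)1_{E_k}(x-L_kt)R_z(t)\,dxdt .
\]
We substitute $x-L_it=(L_k-L_i)u$ and $t=u-v$, so that
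$x-L_kt=(L_k-L_i)v$. The two indicator functions are supported in a fixed
bounded set of $u$ and $v$. Periodizing them and using Lemma \ref{improving},
we get
\[
|\Phi(z)|\lesssim(|E_i||E_k|)^{1/(1+\delta)} .
\]
The vector $(\beta_i)$ is a convex combination of vectors with two entries
equal to $1$ and the others equal to $0$. Taking a geometric mean, we find
$|\Phi(z)|\lesssim\prod_i|E_i|^{\beta_i/(1+\delta)}$ for $0\le z\le\delta/4$.
Lemma \ref{analytic}, with $\rho=\min\{4^{-s},\delta/4\}$, now gives
\[
|\Phi(0)|+|\Phi'(0)|\lesssim\prod_{i=0}^N|E_i|^{\alpha_i},
\]
uniformly in $y$ and $b$. For general $f_i$, we apply \eqref{layers}. Only the
terms with $2^k<|B|$ occur, and
$\sum_{2^k<|B|}2^{k\alpha_i}f_i^*(2^k)\lesssim\|f_i\|_{L^{p_i}}$ because
$\alpha_i>1/p_i$. This proves the lemma.
\end{proof}

We prove both parts of Theorem \ref{main2} at the same time. In part (1) we set
$r=p$, and in either part we set $p_0=r'$. Then (a) or (b) of Lemma \ref{local}
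holds.

Take $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{\nu\in\Z^d}\chi(\cdot-\nu)=1$,
and define
\[
K_\nu(x,t)=\frac1{(2\pi)^d}\int e^{it\cdot\eta}\sigma(x,\eta+\nu)\chi(\eta)\,d\eta .
\]
Since $\sigma$ is bounded, for Schwartz functions $f_1,\dots,f_N$ we have
\[
T_\sigma(f_1,\dots,f_N)(x)=\sum_{\nu\in\Z^d}\int e_\nu(t)K_\nu(x,t)
\prod_{i=1}^Nf_i(x-L_it)\,dt,
\]
with bounded pointwise convergence. Integration by parts gives, for every $M$,
\[
|\partial_x^\alpha\partial_t^\beta K_\nu(x,t)|\lesssim W^*(\nu)(1+|t|)^{-M},
\qquad W^*(\nu)=\sum_{|\nu'-\nu|_\infty\le1}W(\nu').
\]
The weight $W^*$ satisfies the same hypothesis as $W$.

Fix $\mu\in\Z^n$. Let $\zeta\in C_c^\infty((-1,1)^n)$ equal $1$ on $Q$, and let
$\widetilde\chi\in C_c^\infty((-2,2)^d)$ equal $1$ on $[-1,1]^d$. For $k\in\Z^d$,
we expand $\zeta(x)\chi(t)K_\nu(x+\mu,t+k)$ in a Fourier series on
$[-\pi,\pi]^{n+d}$. This gives, for $x\in Q$ and $t\in\R^d$,
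\[
\chi(t)K_\nu(x+\mu,t+k)=\sum_{a\in\Z^n}\sum_{b\in\Z^d}
c_{\nu,k,a,b}\,e_a(x)e_b(t)\widetilde\chi(t),
\]
where $|c_{\nu,k,a,b}|\lesssim W^*(\nu)(1+|k|+|a|+|b|)^{-M}$ for every $M$,
uniformly in $\mu$. Let $B$ be a ball containing the sets $Q-L_i[-2,2]^d$,
$0\le i\le N$, and put $f_{i,k}=1_B\,f_i(\cdot+\mu-L_ik)$. If $g\in L^{p_0}$ is
supported in $Q$, then
\begin{multline*}
\Big|\int g(x)\,T_\sigma(f_1,\dots,f_N)(x+\mu)\,dx\Big|\\
\lesssim\sum_{k,a,b}(1+|k|+|a|+|b|)^{-M}\sum_\nu W^*(\nu)
\big|\Lambda_{e_b\widetilde\chi e_\nu}(e_ag,f_{1,k},\dots,f_{N,k})\big| .
\end{multline*}
We estimate the sum over $\nu$ by Lemma \ref{local} with
$\varphi=e_b\widetilde\chi$, whose seminorms grow polynomially in $b$.
By duality, it follows that for every $M$
\[
\|T_\sigma(f_1,\dots,f_N)\|_{L^r(\mu+Q)}\lesssim\sum_{k\in\Z^d}(1+|k|)^{-M}
\prod_{i=1}^N\|f_i\|_{L^{p_i}(\mu-L_ik+B)} .
\]
Let $1/q_0=\sum_{i=1}^N1/p_i$. By H\"older's inequality, the $\ell^{q_0}$-norm
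in $\mu$ of the last product is $\lesssim\prod_{i=1}^N\|f_i\|_{L^{p_i}}$,
uniformly in $k$. Taking $M$ large and using the $\min\{1,q_0\}$-triangle
inequality, we conclude that $T_\sigma$ is bounded into $(L^r,\ell^{q_0})$.
In part (1) this space is $L^p$. In part (2) it is embedded in $(L^r,\ell^q)$
since $q\ge q_0$. Theorem \ref{main2} is proved.

\section{Proof of Proposition \ref{main3}}\label{section6}
We begin with (1). For a positive integer $J$, let
\[
\kappa_j(t)=\tfrac12\,\omega(2^{j-J})\exp(i2^{J-j}t_1),\quad0\le j\le J,
\]
and $\kappa_j=0$ for $j>J$. Then \eqref{kappa} holds, because
$\omega(2^{j-J})\min\{2,2^{J-j}|h|\}\le2\omega(|h|)$ by monotonicity and
subadditivity. The kernel of $\sum_jT_j$ is
\[
K(t)=c_J\varphi(t)\exp(i2^Jt_1),\qquad c_J=\frac12\sum_{k=0}^J\omega(2^{-k}),
\]
and $c_J\to\infty$ by assumption. Since $\bigcap_i\ker L_i=\{0\}$, there are
$\xi_1,\dots,\xi_N$ with $\sum_iL_i^*\xi_i=(2^J,0,\dots,0)$. We set
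$\xi_0=-\sum_{i=1}^N\xi_i$ and $f_i(x)=e_{\xi_i}(x)\exp(-|x/\lambda|^2)$.
The product $\prod_i\|f_i\|_{L^{p_i}}$ is a fixed multiple of $\lambda^n$,
while
\[
\lim_{\lambda\to\infty}\lambda^{-n}\Lambda_K(f)
=c_J\int_{\R^d}\varphi\int_{\R^n}e^{-(N+1)|x|^2}dx .
\]
Letting $J\to\infty$, we see that no uniform bound is possible.

For (2), take $\nu$ with $W(\nu)>0$, and a nonnegative $\phi\in\Sh(\R^n)$ with
$\phi(0)>0$ and $\supp\widehat\phi\subset\{|\eta|<1/2\}$. Then
$\sigma(x,\eta)=\widehat\phi(\eta-\nu)$ belongs to $S^W_{0,0}$. Let
$\psi\in\Sh(\R^n)$ be nonnegative and at least $1$ on the unit ball, and choose
$\xi$ with $L_1^*\xi=\nu$. We test on $f_1=e_\xi\,\psi(\cdot/\lambda)$ and
$f_i=\psi(\cdot/\lambda)$, $i\ge2$. By \eqref{kernel},
\[
|T_\sigma(f_1,\dots,f_N)(x)|=\int\phi(t)\prod_{i=1}^N\psi\Big(\frac{x-L_it}\lambda\Big)dt
\gtrsim\min\{1,\lambda^n\},\qquad|x|\le\lambda/2 .
\]
The assumed boundedness therefore implies
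$\lambda^{n+n/r}\lesssim\lambda^{n\sum_i1/p_i}$ for small $\lambda$, and
$\lambda^{n/q}\lesssim\lambda^{n\sum_i1/p_i}$ for large $\lambda$. These are
the two required inequalities.

\end{document}
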